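\documentclass{amsart}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ten}{\otimes}
\newcommand{\op}{^{op}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Cone}{\operatorname{\mathsf{Cone}}}
\newcommand{\jhat}{\widehat{\jmath}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Bimodule complexes via iterated mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keller's theorem that a homotopy action on a
complex without negative self-extensions comes from a unique complex
of bimodules. This complex is obtained as a union of mapping cones,
each of which kills a direct summand of the previous one.
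\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a commutative ring and let $A$ and $B$ be $k$-algebras. A
complex of $A$-$B$-bimodules gives a derived tensor functor from
$A$-modules to $B$-modules. In tilting theory, however, one starts with
less: a complex $T$ of $B$-modules on which $A$ acts only up to
homotopy. One would like to replace $T$ by a complex on which $A$ acts
strictly. For $A$ projective over $k$ and $T$ right bounded with
projective components, this can be done, in an essentially unique way,
as soon as $T$ has no self-extensions in negative degrees (the `Toda
condition').

For tilting complexes, J.~Rickard \cite{Rickard91} obtained the
bimodule complex from his Morita theory for derived categories
\cite{Rickard89}. The general result is due to B.~Keller, who gave two
proofs. The first one \cite{Keller93}, \cite{Keller98} is the shortest
earlier proof known to us; a version for categories, also by Keller,
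appears in the appendix to \cite{Asashiba13}. It uses the differential
graded endomorphism algebra $E$ of $T$. The quasi-isomorphism
$\tau_{\leq 0}E\to H^0E$ is inverted by means of a cofibrant resolution
of a differential graded bimodule, and this resolution is then tensored
with $T$. The second proof \cite{Keller00} extends the given action to
an $A_\infty$-action and makes the latter strict by a bar construction.
The unicity statement in the form given below is taken from
\cite{Keller00}, where it is proved using a Hochschild double complex.

The proof given here takes place in homotopy categories of ordinary
modules. It needs no differential graded algebras or resolutions over
them, no identities between higher homotopies and no spectral
sequences. We begin with the complex of bimodules $X_0=A\ten T$. Up to
homotopy, and over $B$, it is the sum of $T$ and a complement $N_0$. We
kill $N_0$ by taking the cone over $A\ten N_0\to X_0$. The result is
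again the sum of $T$ and a complement, and the new complement is a
summand of $A\ten N_0[1]$. Because of this shift, the Toda condition
allows us to repeat the step indefinitely. The union of the cones is
the required complex, and the same cones yield its unicity.

The ingredients are classical. The model for the construction is the
standard resolution of relative homological algebra
\cite{Hochschild56}, whose perturbed bar version is the complex used in
\cite{Keller00}. The vanishing of negative extensions is used to build
objects step by step in \cite[3.2]{BBD82} and \cite{Rickard89}, and
unwanted morphisms are killed by a sequence of cones in
\cite{Rickard02}. What we have not seen elsewhere is the use of the
splitting $T\oplus N$, carried from each stage to the next, in place of
the coherence data.

\tableofcontents

\section{The main theorem}\label{main}

Algebras are associative and unital, $\ten$ stands for $\ten_k$, and
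differentials have degree $+1$. By $B$-modules we mean right modules,
and by bimodules, modules over $A\op\ten B$. We write $\ch B$ for the
homotopy category of complexes of $B$-modules and abbreviate
\[
[M,N]=\Hom_{\ch B}(M,N).
\]
A \emph{homotopy action} of $A$ on a complex $T$ is a homomorphism of
$k$-algebras $\alpha:A\to[T,T]$. If $Y$ is a complex of bimodules, we
denote by $\lambda_a$ the left multiplication by $a\in A$ on $Y$. A
morphism of complexes of $B$-modules $f:T\to Y$ is \emph{compatible}
with $\alpha$ if $\lambda_a f=f\alpha(a)$ in $\ch B$ for each $a\in A$.

\begin{theorem}[Keller]\label{maintheorem}
Let $k$ be a commutative ring and let $A$, $B$ be $k$-algebras, with $A$
projective over $k$. Let $T$ be a right bounded complex of projective
$B$-modules with a homotopy action $\alpha$ of $A$. Assume that
\begin{equation}\label{Toda}
[T,T[-i]]=0\quad\text{for all } i>0.
\end{equation}
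\begin{itemize}
\item[a)] There exist a right bounded complex of bimodules $X$, whose
components are projective over $B$, and a quasi-isomorphism
$\phi:T\to X$ of complexes of $B$-modules which is compatible with
$\alpha$.
\item[b)] Given two pairs $(X',\phi')$ and $(X'',\phi'')$ with these
properties, exactly one isomorphism $\psi:X'\to X''$ of the derived
category $\cd(A\op\ten B)$ satisfies $\psi\phi'=\phi''$ in $\ch B$.
\end{itemize}
\end{theorem}

We rely on two textbook facts, valid over any ring. First, mapping cones
make the homotopy category into a triangulated category
\cite[10.2.4]{Weibel94}. Second, if $P$ is a right bounded complex of
projectives, the morphisms from $P$ to any complex are the same in the
homotopy category and in the derived category \cite[10.4.7]{Weibel94}.
The second fact gives a meaning to the equation in b). It also shows
that $\phi'$ and $\phi''$ are invertible in $\ch B$.

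\section{A special case}\label{special}

This section only serves as motivation. Let $T$ be concentrated in
degree $0$, so that it is already a bimodule. Let $K_0$ be the kernel of
the multiplication $A\ten T\to T$, and let $K_{n+1}$ be the kernel of
the multiplication $A\ten K_n\to K_n$. These maps are split over $B$,
and we obtain a resolution
\[
\cdots\to A\ten K_1\to A\ten K_0\to A\ten T
\]
of $T$. Let $X_n$ be its part in degrees $\geq -n$. Then $X_n$ is
isomorphic to $T\oplus K_n[n]$ in $\ch B$, and $X_{n+1}$ is the cone
over the morphism of bimodule complexes $A\ten K_n[n]\to X_n$ which
extends the inclusion of $K_n[n]$. In this description, the passage from
$X_n$ to $X_{n+1}$ uses the action of $A$ on $X_n$, but no action on
either of the two summands. This is why it carries over to the general
case.

\section{From homotopy actions to towers of cones}\label{towers}

From now on, the hypotheses of theorem \ref{maintheorem} are in force.
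After a shift, we may assume that $T$ vanishes in degrees $>0$.

\subsection{Induced complexes}\label{induced}
Let $N$ be a complex of $B$-modules. Then $A\ten N$ is a complex of
bimodules. For $a\in A$, let $\iota_a:N\to A\ten N$ be the map
$x\mapsto a\ten x$. If $Y$ is a complex of bimodules, the morphisms of
complexes of $B$-modules $j:N\to Y$ correspond bijectively to the
morphisms of complexes of bimodules
\[
\jhat:A\ten N\to Y,\qquad \jhat\,\iota_a=\lambda_a j.
\]
The same holds for homotopies. Thus $j$ is nullhomotopic over $B$ if and
only if $\jhat$ is nullhomotopic as a morphism of complexes of
bimodules.

For any complex of $B$-modules $Y$, we have
$\Hom^\bullet_B(A\ten N,Y)=\Hom_k(A,\Hom^\bullet_B(N,Y))$. Since
$\Hom_k(A,?)$ is exact, taking $H^0$ gives a bijection
\begin{equation}\label{pointwise}
[A\ten N,Y]\xrightarrow{\ \sim\ }\Hom_k(A,[N,Y]),\qquad
u\mapsto(a\mapsto u\iota_a).
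\end{equation}

\subsection{The tower}\label{tower}
Put $X_0=A\ten T$ and $\phi_0=\iota_1:T\to X_0$. By \eqref{pointwise},
there is a morphism of complexes of $B$-modules $p:X_0\to T$ such that
$p\iota_a=\alpha(a)$ in $\ch B$ for all $a\in A$. In $\ch B$, we have
\begin{equation}\label{action}
p\phi_0=\id_T\quad\text{and}\quad p\lambda_a=\alpha(a)p.
\end{equation}
Indeed, the first equation says that $\alpha(1)=\id_T$. The second
follows from \eqref{pointwise}, since composing it with $\iota_b$ gives
$\alpha(ab)=\alpha(a)\alpha(b)$. Put $N_0=\Cone(p)[-1]$, so that we have
a triangle
\begin{equation}\label{firsttriangle}
N_0\xrightarrow{\ j_0\ }X_0\xrightarrow{\ p\ }T\longrightarrow N_0[1].
\end{equation}

\begin{proposition}\label{extower}
The morphism $j_0$ is the first term of a sequence of morphisms of
complexes of $B$-modules $j_n:N_n\to X_n$, $n\geq 0$, where $X_{n+1}$ is
the complex of bimodules
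\[
X_{n+1}=\Cone(\jhat_n:A\ten N_n\to X_n)
\]
and the following hold for all $n\geq 0$:
\begin{itemize}
\item[(i)] if $\phi_n$ denotes the composition of $\phi_0$ with the
inclusion $X_0\subset X_n$, then $(\phi_n,j_n):T\oplus N_n\to X_n$ is
invertible in $\ch B$;
\item[(ii)] $[N_n[i],T]=0$ for all $i>-n$;
\item[(iii)] the components of $N_n$ are projective and vanish in
degrees $>1$.
\end{itemize}
\end{proposition}

\subsection{Proof of proposition \ref{extower}}
All equations in this proof hold in $\ch B$. Let $n=0$. The section
$\phi_0$ splits the triangle \eqref{firsttriangle}, which gives (i). In
particular, $N_0$ is a summand of $A\ten T$ in $\ch B$, so that (ii)
follows from \eqref{pointwise} and \eqref{Toda}. Property (iii) holds
because the underlying graded module of $N_0$ is $(A\ten T)\oplus T[-1]$
and $A$ is projective over $k$.

Suppose that $j_n$ has been constructed. Choose morphisms of complexes
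$p_n:X_n\to T$ and $q_n:X_n\to N_n$ representing the components of the
inverse of $(\phi_n,j_n)$. For $n=0$, we can take $p_0=p$. We claim that
\[
p_n\,\jhat_n=0.
\]
By \eqref{pointwise}, it is enough to show that the morphism
$p_n\lambda_a j_n:N_n\to T$ vanishes for each $a\in A$. For $n\geq1$,
this is (ii) with $i=0$. For $n=0$, we have
$p\lambda_a j_0=\alpha(a)pj_0=0$ by \eqref{action}.

Now put $v=q_n\jhat_n:A\ten N_n\to N_n$ and $N_{n+1}=\Cone(v)$. By the
claim, the left hand square of the following diagram commutes.
\[
\begin{CD}
A\ten N_n @>{\binom{0}{v}}>> T\oplus N_n @>>> T\oplus N_{n+1}
  @>>> A\ten N_n[1]\\
@| @VV{(\phi_n,\,j_n)}V @VV{w}V @|\\
A\ten N_n @>{\jhat_n}>> X_n @>>> X_{n+1} @>>> A\ten N_n[1]
\end{CD}
\]
The rows are the triangles of the two cones. So the square extends to a
morphism of triangles, whose third component $w$ is invertible because
the other two are. By the middle square, the restriction of $w$ to $T$
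is $\phi_{n+1}$. We let $j_{n+1}$ be a representative of its restriction
to $N_{n+1}$. This gives (i).

We have $v\iota_1=q_nj_n=\id$. Thus $v$ is a split epimorphism of
$\ch B$, and its cone $N_{n+1}$ is a summand of $A\ten N_n[1]$ in
$\ch B$. By \eqref{pointwise}, the group $[N_{n+1}[i],T]$ is therefore a
summand of $\Hom_k(A,[N_n[i+1],T])$, which vanishes for $i>-(n+1)$. This
gives (ii). Finally, (iii) holds because the underlying graded module of
$N_{n+1}$ is $N_n\oplus(A\ten N_n[1])$. \qed

\subsection{The union of the tower}
Let $X$ be the union of the complexes of bimodules
$X_0\subset X_1\subset\cdots$, and let $\phi:T\to X$ be the composition
of $\phi_0$ with the inclusion.

\begin{lemma}\label{union}
The complex $X$ is a right bounded complex of projective bimodules, and
$\phi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
As a graded bimodule, $X$ is the sum of $A\ten T$ and the
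$A\ten N_n[1]$, $n\geq 0$. So the first assertion follows from (iii).

By (i), we have $H^*X_n=H^*T\oplus H^*N_n$. The inclusion
$X_n\subset X_{n+1}$ induces the identity on the first summand. It kills
the second one, since $j_n=\jhat_n\iota_1$ becomes nullhomotopic in the
cone over $\jhat_n$. Hence $\phi$ identifies $H^*T$ with
$\varinjlim H^*X_n=H^*X$.
\end{proof}

\section{Proof of unicity}\label{proofunicity}

We obtain part b) of theorem \ref{maintheorem} by comparing each of the
given pairs with the pair $(X,\phi)$ just constructed.

\begin{lemma}\label{comparison}
If $(X',\phi')$ is as in a), there is exactly one morphism $g:X\to X'$
of $\cd(A\op\ten B)$ such that $g\phi=\phi'$ in $\ch B$.
\end{lemma}

\begin{proof}
By lemma \ref{union}, the morphisms in question are homotopy classes of
morphisms of complexes of bimodules. Since $X'$ is isomorphic to $T$ in
$\ch B$, property (ii) gives
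\begin{equation}\label{vanishing}
[N_n[i],X']=0\quad\text{for all } i>-n.
\end{equation}

We construct $g$ on the $X_n$ in turn, starting from
$g_0=\widehat{\phi'}:A\ten T\to X'$. A morphism of complexes of
bimodules $g_n:X_n\to X'$ extends to the cone $X_{n+1}$ as soon as
$g_n\jhat_n$ is nullhomotopic. By \ref{induced}, this means that
$g_nj_n=0$ in $\ch B$. For $n\geq1$, this holds by \eqref{vanishing}.
For $n=0$, the compatibility of $\phi'$ gives, in $\ch B$,
\[
g_0\iota_a=\lambda_a\phi'=\phi'\alpha(a)=\phi'p\,\iota_a .
\]
So $g_0=\phi'p$ by \eqref{pointwise}, and $g_0j_0=0$. The successive
extensions define $g:X\to X'$ with $g\phi=\phi'$.

It remains to show that a morphism of complexes of bimodules $f:X\to X'$
is nullhomotopic if $f\phi=0$ in $\ch B$. Its restriction to $X_0$ is
$\widehat{f\phi}$, which is nullhomotopic by \ref{induced}. Suppose that
$f=dh+hd$ on $X_n$ for a bimodule homotopy $h$. Extend $h$ by zero to
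the graded bimodule $X_{n+1}=X_n\oplus(A\ten N_n[1])$. Then $f-dh-hd$
induces a morphism of complexes of bimodules
\[
X_{n+1}/X_n=A\ten N_n[1]\longrightarrow X',
\]
which is nullhomotopic by \ref{induced} and \eqref{vanishing}. Adding
such a nullhomotopy to $h$, we obtain a nullhomotopy of $f$ on $X_{n+1}$
which agrees with $h$ on $X_n$. By induction, we obtain one on $X$.
\end{proof}

Let $g':X\to X'$ and $g'':X\to X''$ be the morphisms given by the lemma.
They are invertible in $\cd(A\op\ten B)$, because $\phi$, $\phi'$ and
$\phi''$ are quasi-isomorphisms. A morphism $\psi:X'\to X''$ satisfies
$\psi\phi'=\phi''$ if and only if $\psi g'\phi=\phi''$. By the lemma,
this holds if and only if $\psi g'=g''$. So the isomorphism
$\psi=g''(g')^{-1}$ is the only solution. \qed

\section{Proof of existence}\label{proofexistence}

We check that $(X,\phi)$ has the properties required in part a) of
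theorem \ref{maintheorem}. By lemma \ref{union}, the morphism $\phi$ is
a quasi-isomorphism, and $X$ is right bounded with components projective
over $A\op\ten B$. They are projective over $B$, since $A$ is projective
over $k$. For $a\in A$, the equations \eqref{action} give
\[
p\,(\lambda_a\phi_0-\phi_0\alpha(a))=\alpha(a)-\alpha(a)=0
\]
in $\ch B$. By the triangle \eqref{firsttriangle}, the difference
$\lambda_a\phi_0-\phi_0\alpha(a)$ factors through $j_0$. Since $j_0$
becomes nullhomotopic in $X_1$, we have $\lambda_a\phi=\phi\alpha(a)$ in
$\ch B$. So $\phi$ is compatible with $\alpha$. \qed

\medskip
In the construction of $(X,\phi)$, the boundedness of $T$ and the
projectivity of its components served only to obtain (iii) and the
corresponding properties of $X$. Thus, for $A$ projective over $k$, any
complex of $B$-modules with a homotopy action and satisfying
\eqref{Toda} admits a compatible quasi-isomorphism to a complex of
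bimodules.

\end{document}
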